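\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rem}{\noindent\textsl{REMARK:}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\brd}{\widetilde{\mathcal{B}}(R,\delta)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Bass and Gr\"ochenig proved that finitely many random points in a cube
satisfy, with overwhelming probability, a sampling inequality for all
bandlimited functions concentrated on that cube. We give a short,
self-contained proof of their theorem, with better constants. It rests on
Plancherel's theorem and an induction on the number of samples. No prolate
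spheroidal functions, covering numbers or matrix inequalities are needed.
\end{abstract}

\title[Random Sampling of Bandlimited Functions]{An Elementary Proof of the
Random Sampling Theorem for Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How much of the energy of a function can be read off from its values at
randomly chosen points? We consider this question for the bandlimited
functions
$$
\cB=\{f\in L^2(\rd):\supp\hat f\subseteq Q\},\qquad Q=[-1/2,1/2]^d ,
$$
where $\hat f(\xi)=\int_{\rd}f(x)e^{-2\pi i x\cdot\xi}\,dx$. Each $f\in\cB$
is identified with the continuous function
$f(x)=\int_Q\hat f(\xi)e^{2\pi i x\cdot\xi}\,d\xi$. One looks for a
\emph{sampling inequality}, that is, for upper and lower bounds on
$\sum_j|f(x_j)|^2$ by multiples of $\|f\|_2^2$, valid simultaneously for a
whole class of functions.

Bass and Gr\"ochenig~\cite{BG10} showed that the natural random subsets of
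$\rd$ almost surely fail to give such an inequality on all of $\cB$. Their
main theorem is a positive result for functions whose energy lies mostly in a
cube of side $R$, with the samples drawn uniformly from that cube. Three
approaches to results of this type should be mentioned.

(a) The proof in~\cite{BG10} starts from Widom's asymptotics for the
eigenvalues of the time-frequency limiting operator, derives covering numbers
in two different norms, and concludes by chaining. It requires $\cO(R^{2d})$
samples.

(b) In~\cite{BG13} the same authors combined a truncated prolate spheroidal
expansion with Tropp's matrix Bernstein inequality and a Plancherel--P\'olya
inequality; see~\cite{FX19} for an extension to shift-invariant spaces. This
lowers the number of samples to $\cO(R^d\log R)$. The sampling bounds are
weaker, however, so the original theorem is not recovered.

(c) One may appeal to a general concentration theorem for random operators.
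Moeller and Ullrich~\cite{MU21} treat reproducing kernel Hilbert spaces by
means of the noncommutative Khintchine inequality. Minsker's operator
Bernstein inequality~\cite{Min17} implies the theorem of~\cite{BG10}, even
with $\cO(R^d\log R)$ samples. Here the work lies in the quoted inequality,
which depends on Lieb's concavity theorem and a finite-rank approximation.

The proof below uses none of these tools. We write $|f(x)|^2$ as an inner
product in $L^2(Q\times Q)$, so that the sampling error for all $f$ at once
is bounded by the norm of a single sum of random vectors. Expanding a square
shows that, after a deterministic correction, each new sample raises this norm
by at most a one-dimensional component of the new vector. Plancherel's theorem
shows that every such component has variance at most $R^{-d}$.

Two of the ideas are borrowed. The first step amounts to passing to the
Hilbert--Schmidt norm, which is standard in learning theory, see
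e.g.~\cite{RBD10}. The pathwise reduction of a norm to a scalar martingale is
taken from Rakhlin and Sridharan~\cite{RS17}, and we implement it with the
square-root potential that Abernethy, Bartlett, Rakhlin, and
Tewari~\cite{ABRT08} used for online linear games. Our observation is that
these devices, together with Plancherel's theorem, already give the full
sampling theorem.

Section~2 states and discusses the theorem, and Section~3 contains the complete
proof. Section~4 is a supplement that is not needed for the theorem. It shows
that the order $\cO(R^d\log R)$ can also be reached by scalar arguments.

\section{The Result: Relevant Sampling}

Throughout, $R>0$ and $C_R=[-R/2,R/2]^d$, and $x_1,x_2,\dots$ are independent
random points, each with the uniform distribution on $C_R$.

\begin{definition}
For $0<\delta<1$, the class of functions concentrated on $C_R$ is
$$
\brd=\Big\{f\in\cB:\int_{C_R}|f(x)|^2\,dx\geq(1-\delta)\|f\|_2^2\Big\}.
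$$
\end{definition}

\begin{tm}\label{positive}
Let $r\in\bN$ and $0<\mu<1-\delta$. The probability that
\begin{equation}\label{eq:samp}
\frac{r}{R^d}(1-\delta-\mu)\|f\|_2^2\leq\sum_{j=1}^r|f(x_j)|^2
\leq\frac{r}{R^d}(1+\mu)\|f\|_2^2\qquad\text{for all }f\in\brd
\end{equation}
is at least
\begin{equation}\label{eq:prob}
1-\exp\Big(R^d-\frac{r}{R^d}\,\frac{\mu^2}{8+2\mu}\Big).
\end{equation}
\end{tm}

\subsection{Discussion}

1. In~\cite[Thm.~3.1]{BG10} the probability of~\eqref{eq:samp} is bounded
below by
$$
1-2A\exp\Big(-B\,\frac{r}{R^d}\,\frac{\mu^2}{41+\mu}\Big),
$$
where $B=\sqrt2/36$ and, for large $R$ and $r$, $A=\exp(CR^d)$ with $C$
depending on $d$. Since $8+2\mu\leq2(41+\mu)$, Theorem~\ref{positive} gives
this bound with $B=1/2$ and $C=1$, in every dimension and for all $R$ and $r$.

2. By~\eqref{eq:prob}, the inequality~\eqref{eq:samp} fails with probability
at most $\epsilon$ once
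$$
r\geq\frac{8+2\mu}{\mu^2}\,R^d\Big(R^d+\log\frac1\epsilon\Big).
$$

3. The concentration of $f$ on $C_R$ is used only to bound
$\int_{C_R}|f|^2$ from below. The probabilistic estimate holds on the entire
unit sphere of $\cB$, so compactness plays no role.

\section{Proof of Theorem~\ref{positive}}

\subsection{Preparation}

Let $\cH=L^2(Q\times Q)$, with its usual norm $\|\cdot\|$ and the real inner
product $\langle U,V\rangle=\operatorname{Re}\iint U\overline V$. For
$x\in\rd$ and $f\in\cB$ define elements of $\cH$ by
$$
e_x(\xi,\eta)=e^{-2\pi i x\cdot(\xi-\eta)},\qquad
U_f(\xi,\eta)=\hat f(\xi)\,\overline{\hat f(\eta)} .
$$
Since $Q$ has volume one, $\|e_x\|=1$. Also $\|U_f\|=\|f\|_2^2$.

\begin{lemma}\label{lift}
(i) If $f\in\cB$ and $x\in\rd$, then $|f(x)|^2=\langle U_f,e_x\rangle$.

(ii) If $U\in\cH$, then $\int_{\rd}\langle U,e_x\rangle^2\,dx\leq\|U\|^2$.
\end{lemma}

\begin{proof}
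(i) By Fourier inversion the double integral factors as
$f(x)\overline{f(x)}$.

(ii) The Cauchy--Schwarz inequality in the variable $\eta$ gives
$$
\langle U,e_x\rangle^2\leq
\int_Q\Big|\int_QU(\xi,\eta)e^{2\pi i x\cdot\xi}\,d\xi\Big|^2d\eta .
$$
Integrate over $x$ and apply Plancherel's theorem for fixed $\eta$.
\end{proof}

We also need a familiar estimate for a real random variable $X$ with
$|X|\leq1$. Because $e^t\leq1+t+t^2$ for $|t|\leq1$ and $1+t\leq e^t$ for all
$t$, we have
\begin{equation}\label{eq:mgf}
\E e^{X-\E X}\leq e^{-\E X}\big(1+\E X+\E X^2\big)\leq e^{\E X^2}.
\end{equation}

\subsection{Proof of the sampling inequality}

For $r\in\bN$ set
$$
Y_j(f)=|f(x_j)|^2-\frac1{R^d}\int_{C_R}|f(x)|^2\,dx,\qquad
\Delta=\sup_{f\in\cB,\ \|f\|_2=1}\Big|\sum_{j=1}^rY_j(f)\Big| .
$$
(The supremum is measurable, since $\cB$ is separable and $Y_j$ is continuous
in $f$.) As in~\cite{BG10}, the sampling theorem is deduced from a large
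deviation inequality.

\begin{tm}\label{deviation}
For every $\lambda\geq0$,
$$
\bP(\Delta\geq\lambda)\leq
\exp\Big(R^d-\frac{\lambda^2}{8rR^{-d}+2\lambda}\Big).
$$
\end{tm}

\begin{proof}[Proof of Theorem~\ref{positive}]
Take $\lambda=\mu rR^{-d}$. By Theorem~\ref{deviation} and homogeneity, with
probability at least~\eqref{eq:prob} every $f\in\cB$ satisfies
$$
\Big|\sum_{j=1}^r|f(x_j)|^2-\frac{r}{R^d}\int_{C_R}|f(x)|^2\,dx\Big|
\leq\frac{\mu r}{R^d}\,\|f\|_2^2 .
$$
For $f\in\brd$ the integral lies between $(1-\delta)\|f\|_2^2$ and
$\|f\|_2^2$, and~\eqref{eq:samp} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deviation}]
\textit{Step $1$: Removing the supremum.}
Let $m=R^{-d}\int_{C_R}e_x\,dx\in\cH$ be the mean of $e_{x_j}$, and put
$$
Z_j=e_{x_j}-m,\qquad S_0=0,\qquad S_n=Z_1+\dots+Z_n .
$$
Then $\|m\|\leq1$ and $\|Z_j\|\leq2$. By Lemma~\ref{lift}(i),
$\sum_{j=1}^rY_j(f)=\langle U_f,S_r\rangle$, and therefore
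$\Delta\leq\|S_r\|$.

\medskip
\textit{Step $2$: Adding one sample.}
For $0\leq n\leq r$ define
$$
W_n=\big(\|S_n\|^2+4(r-n)\big)^{1/2},
$$
so that $W_0=2\sqrt r$ and $W_r=\|S_r\|$. Let $1\leq n\leq r$. Then
$W_{n-1}>0$, and the vector $V_n=S_{n-1}/W_{n-1}$ has norm at most $1$ and
depends only on $x_1,\dots,x_{n-1}$. We expand $\|S_{n-1}+Z_n\|^2$ and use
$\|Z_n\|^2\leq4$ to get
$$
W_n^2\leq W_{n-1}^2+2\langle S_{n-1},Z_n\rangle
\leq\big(W_{n-1}+\langle V_n,Z_n\rangle\big)^2 .
$$
The quantity in the last bracket is nonnegative, because
$|\langle V_n,Z_n\rangle|\leq2\leq W_{n-1}$. Hence
\begin{equation}\label{eq:step}
W_n\leq W_{n-1}+\langle V_n,Z_n\rangle .
\end{equation}

\medskip
\textit{Step $3$: The exponential moment.}
Let $0\leq\theta\leq1$. Fix $x_1,\dots,x_{n-1}$, and let $\mathbb{E}_n$ denote
the average over $x_n$. The variable $X=\theta\langle V_n,e_{x_n}\rangle$
satisfies $|X|\leq1$ and $X-\mathbb{E}_nX=\theta\langle V_n,Z_n\rangle$.
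By Lemma~\ref{lift}(ii),
$$
\mathbb{E}_nX^2=\frac{\theta^2}{R^d}\int_{C_R}\langle V_n,e_x\rangle^2\,dx
\leq\frac{\theta^2}{R^d}.
$$
Thus~\eqref{eq:step} and~\eqref{eq:mgf} give
$\mathbb{E}_ne^{\theta W_n}\leq e^{\theta W_{n-1}}e^{\theta^2R^{-d}}$.
We apply this for $n=r,r-1,\dots,1$. With $v=rR^{-d}$ the result is
$$
\E e^{\theta\|S_r\|}\leq\exp\big(2\theta\sqrt r+\theta^2v\big)
\leq\exp\big(R^d+2\theta^2v\big),
$$
where we used $2\theta\sqrt r=2\sqrt{R^d\cdot\theta^2v}\leq R^d+\theta^2v$.

\medskip
\textit{Step $4$: The tail.}
Choose $\theta=\lambda/(4v+\lambda)$. Then $0\leq\theta\leq1$ and
$2\theta v\leq\lambda/2$, so Step~1 and Markov's inequality yield
$$
\bP(\Delta\geq\lambda)\leq\exp\big(R^d+2\theta^2v-\theta\lambda\big)
\leq\exp\Big(R^d-\frac{\theta\lambda}2\Big)
=\exp\Big(R^d-\frac{\lambda^2}{8v+2\lambda}\Big). \qedhere
$$
\end{proof}

\rem\ The usual Bernstein inequality in Hilbert space~\cite{Pin94} cannot
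replace Steps 2 and~3. It involves the total variance $\sum_j\E\|Z_j\|^2$,
which is of order $r$, and so it leads to an exponent of order
$\mu^2r/R^{2d}$. Inequality~\eqref{eq:step} confines the total variance to the
starting value $W_0$, which is absorbed by the factor $e^{R^d}$. The rate of
decay is then governed by the variance in a single direction, and this is at
most $R^{-d}$ per sample.

\section{A Supplement: Fewer Samples in Fixed Dimension}

If the exponent is allowed to depend on $d$, the factor $e^{R^d}$ can be
replaced by $2R^d+1$. The argument moves a reproducing kernel from the function
onto the sampling measure, as in the large sieve of Donoho and
Logan~\cite{DL92}. It also uses a convex function that vanishes at the origin
in place of the exponential, as in~\cite{Min17}.

\begin{prop}\label{fewer}
If $0<\mu\leq1$ and $t=2^{-d-2}\mu^2rR^{-d}$, then
$$
\bP\big(\Delta\geq\mu rR^{-d}\big)\leq(2R^d+1)\,e^{-t}.
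$$
Consequently, for $0<\mu<1-\delta$, the inequality~\eqref{eq:samp} fails with
probability at most $\epsilon$ once
$r\geq2^{d+2}\mu^{-2}R^d\log\big((2R^d+1)/\epsilon\big)$.
\end{prop}

\begin{proof}
Let $\varphi$ be the inverse Fourier transform of the indicator function of
$[-1,1]^d$. It is real-valued, and
$\|\varphi\|_\infty=\|\varphi\|_2^2=2^d$. Put
$$
G(y)=\sum_{j=1}^r\big(\varphi(x_j-y)-\E\varphi(x_j-y)\big),\qquad
a(y)=2^{-d}\int_{C_R}\varphi(x-y)^2\,dx .
$$
Then $0\leq a\leq1$ and $\int_{\rd}a=R^d$. Set $\theta=2^{-d-1}\mu$ and
$\Psi(s)=\cosh s-1$.

If $f\in\cB$ and $\|f\|_2=1$, then $F=|f|^2$ is a probability density, and
$F\leq1$ by Lemma~\ref{lift}(i). Its spectrum lies in $[-1,1]^d$, so
$F=F*\varphi$ and hence $\sum_jY_j(f)=\int FG$. By Jensen's inequality,
$\Psi(\theta\int FG)\leq\int F\,\Psi(\theta G)\leq\int\Psi(\theta G)$. Taking
the supremum over $f$, we obtain
\begin{equation}\label{eq:jensen}
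\Psi(\theta\Delta)\leq\int_{\rd}\Psi(\theta G(y))\,dy .
\end{equation}

Next apply~\eqref{eq:mgf} to $X=\pm\theta\varphi(x_j-y)$, for which
$|X|\leq1$ and $\E X^2=t\,a(y)/r$. By independence and the convexity of the
exponential,
$$
\E\Psi(\theta G(y))\leq e^{t\,a(y)}-1\leq a(y)\,(e^t-1).
$$
With~\eqref{eq:jensen} this gives $\E\Psi(\theta\Delta)\leq R^d(e^t-1)$.

Finally, $\theta\mu rR^{-d}=2t$ and
$\Psi(2t)=\frac12(e^t-e^{-t})^2\geq\frac12(e^t-1)^2$. By Markov's inequality
the probability $p=\bP(\Delta\geq\mu rR^{-d})$ satisfies
$p\,(e^t-1)\leq2R^d$, and so $p\,e^t\leq2R^d+1$. The last assertion follows as
in the proof of Theorem~\ref{positive}.
\end{proof}

\end{document}
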